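\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{Approximate Nearest Neighbors in Limited Space, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk and Wagner showed that $n$ Euclidean points with $O(\log n)$-bit coordinates can be compressed into $O(\epsilon^{-2}n\log(n)\log(1/\epsilon))$ bits, in a way that supports $(1+\epsilon)$-approximate nearest neighbor queries. We give a short proof of their theorem. Our sketch is an unordered list of fewer than $2n$ fingerprints of rounded data points. Each fingerprint is decoded from the query alone, and the closest decoded point is returned. A second, independent argument removes the factor $\log(1/\epsilon)$, which matches the known lower bound.
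\end{abstract}

\section{Introduction}

In $(1+\epsilon)$-approximate nearest neighbor search, we preprocess a set $X$ of $n$ points in $\R^d$. Later a query $y$ arrives, and we must name a point of $X$ that is at most $1+\epsilon$ times farther from $y$ than the closest one. This paper is about the number of bits that have to be kept after preprocessing.

The classical solution is to project the points into $O(\epsilon^{-2}\log n)$ dimensions~\cite{JL84} and write down their coordinates, at $O(\log n)$ bits each. Indyk and Wagner~\cite{IW18} showed that $O(\log(1/\epsilon))$ bits per coordinate are enough. For $q$ queries, coordinates in $\{-\Phi,\ldots,\Phi\}$ and failure probability $\delta$, their main theorem states the bound
\begin{equation}\label{eq:iw}
O\left(n\left(\frac{\log n\cdot\log(1/\epsilon)}{\epsilon^2}+\log\log\Phi+\log\frac q\delta\right)+d\log\Phi+\log\frac q\delta\cdot\log\frac{\log(q/\delta)}{\epsilon}\right).
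\end{equation}
Their proof extends the metric compression scheme of~\cite{IW17}. It builds a hierarchical clustering tree, prunes its long paths, and encodes each node by a rounded displacement from a carefully chosen ``ingress'' node, at a precision that depends on the cluster diameter. The size bound rests on an amortized analysis from~\cite{IW17}, and queries descend recursively through partially decoded subtrees. A simpler quadtree variant~\cite[Appendix~D]{IW18} loses a $\log\log n$ factor. Table~\ref{tbl:bounds} lists the known bounds.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Bits per point & Comments\\
\hline
\cite{JL84} & $\epsilon^{-2}\log^2n$ & Also estimates distances from the query\\
\cite{IW22} & $\epsilon^{-2}\log n$ & Distances within $X$ only, no new queries\\
\cite[Appendix~D]{IW18} & $\epsilon^{-2}\log(n)\log(\epsilon^{-1}\log n)$ & Pruned quadtree\\
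\cite{IW18} & $\epsilon^{-2}\log(n)\log(1/\epsilon)$ & Pruned and annotated clustering tree\\
\hline
Theorem~\ref{thm:main} & $\epsilon^{-2}\log(n)\log(1/\epsilon)$ & List of fingerprints\\
Theorem~\ref{thm:opt} & $\epsilon^{-2}\log n$ & Spanning tree; optimal\\
\hline
\end{tabular}
\caption{Sketch sizes, up to constant factors, for $\Phi=n^{O(1)}$ and $\delta=1/n^{O(1)}$. All rows except the second support $(1+\epsilon)$-approximate nearest neighbor queries.}
\label{tbl:bounds}
\end{center}
\end{table}

\paragraph{Our results}
Our main contribution is a short proof of the theorem of~\cite{IW18}, in the following form. (The problem is defined in Section~\ref{sec:formal}.)

\begin{theorem}\label{thm:main}
The all-nearest-neighbors problem admits an explicit sketch of size
\[
O\left(n\left(\min\left\{d,\frac{\log(n/\delta)}{\epsilon^2}\right\}\log(1/\epsilon)+\log\log\Phi+\log\frac n\delta\right)\right)\;\;\text{bits.}
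\]
\end{theorem}
The entire proof is in Sections~\ref{sec:sketch} and~\ref{sec:ann}. Apart from textbook facts, it uses only the dimension reduction map that~\cite{IW18} also applies as a preprocessing step.

Theorem~\ref{thm:main} gives~\eqref{eq:iw}, without the last two terms, whenever $\delta\geq1/n^{O(1)}$. It does so for every $\delta$ if $d=O(\epsilon^{-2}\log n)$. Outside these ranges, \eqref{eq:iw} needs a correction. The proof in~\cite[Section~3.3]{IW18} projects into dimension $O(\epsilon^{-2}\log(qn/\delta))$, so it yields $\log(n/\delta)$ rather than $\log n$ in the first term. For all parameters, Theorem~\ref{thm:main} is at least as strong as what that proof yields. The correction is unavoidable, since the literal bound is false for very small $\delta$.

\begin{theorem}\label{thm:lb}
For infinitely many $n$ there are parameters $q=1$, $d\leq n$, $\Phi=n^{O(1)}$, $\epsilon=\Theta(n^{-1/8})$ and $\log(1/\delta)=\Theta(n^{1/4})$, for which every all-nearest-neighbors sketch takes $\Omega(n^{3/2})$ bits.
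\end{theorem}
For these parameters~\eqref{eq:iw} would give $O(n^{5/4}\log^2n)$. The proof is in Appendix~\ref{sec:lb}.

Finally, in Section~\ref{sec:opt} we show by a separate short argument that the factor $\log(1/\epsilon)$ can be dropped.

\begin{theorem}\label{thm:opt}
The all-nearest-neighbors problem admits a sketch of size
\[
O\left(n\left(\frac{\log(n/\delta)}{\epsilon^2}+\log\log\Phi\right)\right)\;\;\text{bits.}
\]
\end{theorem}
For $\Phi=n^{O(1)}$ and $\delta=1/n^{O(1)}$, this meets the lower bound $\Omega(\epsilon^{-2}n\log n)$ of~\cite[Appendix~B]{IW18} in the range where that bound applies. To our knowledge, the gap had been closed only for distances within $X$~\cite{IW22}.

\paragraph{Our techniques}
We keep one idea from~\cite{IW18}: if a point is rounded to a grid and hashed, then a nearby query can recover the rounded point by trying all grid points in its vicinity. In~\cite{IW18} this locates the root of a subtree, and the other points are reconstructed from the root by chains of displacements. We observe that the hashes alone suffice. In dimension $k$, a hash of roughly $k\log(1/\epsilon)$ bits reveals a point up to error $\epsilon^2s$ to any query within distance $O(s/\epsilon)$, where $s$ is a scale of our choice. It remains to choose $O(n)$ pairs of a point and a scale that serve all queries. We read them off the farthest-first traversal of Gonzalez~\cite{Gon85}. No point is encoded relative to another, so there is no accumulated error to control and no tree to store or search.

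The fact that a near-linear number of balls suffices for approximate nearest neighbor search, whatever the aspect ratio, is due to Har-Peled~\cite{Har01}; see also~\cite{SSS06}, and see~\cite{HM06} for the use of the traversal as a hierarchy of nets. Lemma~\ref{lmm:records} is a statement of this kind, tailored to our needs.

For Theorem~\ref{thm:opt} we give each point a binary code at every scale, in the spirit of~\cite{KOR00}. The code is the parity of a quantized random projection (cf.~\cite{DIIM04}), which was analyzed by Boufounos~\cite{Bou12,BR13}. We store only the differences between codes along the edges of a minimum spanning tree. Such delta encoding is a known compression technique~\cite{BK91,WD20}, and comparing distances without estimating them also appears in~\cite{HNSVW25}. What we add is that an edge is needed only at scales above its length, where its differences become geometrically sparser. Thus all scales together cost as much as one.

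\section{Formal Problem Statement}\label{sec:formal}

We work in the one-way communication model of~\cite{IW18}, with private randomness. Alice holds a set $X$ of $n\geq2$ points in $\{-\Phi,\ldots,\Phi\}^d$, and Bob holds a set $Y$ of $q$ points in the same domain. As in~\cite{IW18}, we take $q\leq n$ and $d\leq n$.\footnote{If $d>n$, the proof of Theorem~\ref{thm:main} is unchanged. The bound gains $O(n\log\log d+\log d+\log(n/\delta)\log\log(n/\delta))$ bits, which is within~\eqref{eq:iw}.} Distances are Euclidean. We assume $\epsilon\leq1/2$, which handles larger $\epsilon$ as well, and we read $\log\log\Phi$ as at least $1$.

\paragraph{All-nearest-neighbors:}
Alice sends Bob one message, the \emph{sketch}. For each $y\in Y$, Bob outputs the label (in $\{1,\ldots,n\}$) of a point $x\in X$. With probability at least $1-\delta$, all $q$ outputs must satisfy
\[
\norm{y-x}\leq(1+\epsilon)\min_{x'\in X}\norm{y-x'}.
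\]

\section{Basic Sketch}\label{sec:sketch}

We describe the sketch for real points in $\R^k$, assuming that $X\cup Y$ lies in the ball of radius $\Delta:=3\sqrt d\Phi$ around the origin, and that distinct points of $X$ are at distance at least $1$. This holds for the input, with $k=d$. It will also hold after dimension reduction.

\subsection{Records}

\paragraph{Farthest-first order}
Let $x_1\in X$ be arbitrary and set $r_1=\infty$. For $i=2,\ldots,n$, let $x_i$ be a point of $X$ farthest from $\{x_1,\ldots,x_{i-1}\}$, and let $r_i$ be its distance from that set. Then $2\Delta\geq r_2\geq\cdots\geq r_n\geq1$, and the following hold.
\begin{itemize}
\item \emph{Separation:} If $i<j$ then $r_j\leq\norm{x_i-x_j}$.
\item \emph{Covering:} For every $\rho>0$, each point of $X$ is within distance $\rho$ of some $x_i$ with $r_i>\rho$. Indeed, these $x_i$ form a prefix of the order. The next point, if there is one, is the farthest from the prefix, and it is at distance at most $\rho$.
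\end{itemize}

\paragraph{Choice of records}
For $i\geq2$, let $s_i$ be $r_i$ rounded down to a power of $2$, and let $p(i)$ be the smallest index with $\norm{x_{p(i)}-x_i}\leq4r_i/\epsilon$. The \emph{records} are the pairs
\[
(i,s_i)\quad\text{and}\quad(p(i),s_i),\qquad i=2,\ldots,n.
\]

\begin{lemma}\label{lmm:records}
Let $R>0$, and let $u\neq v$ satisfy $r_u,r_v>\epsilon R$ and $\norm{x_u-x_v}\leq4R$. Then there is a record $(u,s)$ with $\epsilon R/2<s\leq20R/\epsilon$.
\end{lemma}
\begin{proof}
Let $j=\max\{u,v\}$. By separation, $\epsilon R<r_j\leq4R$. Hence $\norm{x_u-x_j}\leq4R\leq4r_j/\epsilon$, and so $p(j)\leq u$. If $p(j)=u$, take the record $(p(j),s_j)$. Otherwise $p(j)<u$, and separation gives
\[
\epsilon R<r_u\leq\norm{x_u-x_{p(j)}}\leq4R+4r_j/\epsilon\leq20R/\epsilon.
\]
In this case take the record $(u,s_u)$.
\end{proof}

\subsection{Fingerprints}

\paragraph{Grids}
For a power of two $s\in[1,2\Delta]$, let $G_s$ be the grid $(\epsilon^2s/\sqrt k)\cdot\Z^k$. Let $[x]_s$ be the result of rounding each coordinate of $x$ down to this grid, so that $\norm{x-[x]_s}\leq\epsilon^2s$.

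\begin{claim}\label{clm:grid}
A ball of radius $5s/\epsilon$ contains at most $(30/\epsilon^3)^k$ points of $G_s$.
\end{claim}
\begin{proof}
The grid cells of these points are disjoint, each has volume $(\epsilon^2s/\sqrt k)^k$, and they lie in a ball of radius $6s/\epsilon$. A ball of radius $\rho$ in $\R^k$ has volume at most $(5\rho/\sqrt k)^k$.
\end{proof}

\paragraph{Hashing}
We use Karp--Rabin fingerprints~\cite{KR87}. We will only hash points $z\in G_s$ of norm at most $\Delta+5s/\epsilon\leq11\Delta/\epsilon$. In units of the grid side, their coordinates are integers of magnitude at most $11\Delta\sqrt k/\epsilon^3$. Concatenating them encodes $z$ as a $B$-bit integer, where $B=O(k\log(k\Delta/\epsilon))$. Alice draws $P$ uniformly from the first
\[
m=\left\lceil 2nq\cdot(30/\epsilon^3)^k\cdot B/\delta\right\rceil
\]
primes, and $H(z)$ is the encoding of $z$ modulo $P$. A positive integer below $2^B$ has at most $B$ prime divisors. Therefore two distinct points of the same grid collide with probability at most $B/m$.

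\subsection{Sketch Size}
Alice sends $P$ and, for each record $(c,s)$, the label of $x_c$, the exponent $\log s$, and the fingerprint $H([x_c]_s)$. There are fewer than $2n$ records, and they take $O(\log n+\log\log\Delta+\log P)$ bits each. Since $P\leq m^{O(1)}$, the total is
\begin{equation}\label{eq:size}
O\big(n\left(k\log(1/\epsilon)+\log\log\Phi+\log(n/\delta)\right)\big)\;\;\text{bits.}
\end{equation}

\section{Approximate Nearest Neighbor Search}\label{sec:ann}

Bob handles each $y\in Y$ as follows.

\paragraph{Algorithm Closest Match:}
\begin{enumerate}
\item For each record $(c,s)$ and each $z\in G_s$ with $\norm{y-z}\leq5s/\epsilon$, test whether $H(z)=H([x_c]_s)$. If so, list $x_c$ with the \emph{value} $\norm{y-z}+\epsilon^2s$.
\item Return a listed point of smallest value, or any point if the list is empty.
\end{enumerate}

\paragraph{Analysis.}
By Claim~\ref{clm:grid}, at most $2nq(30/\epsilon^3)^k$ tests are made over all queries. By a union bound and the choice of $m$, with probability at least $1-\delta$ no test passes with $z\neq[x_c]_s$. Assume this event. Since $\norm{x_c-[x_c]_s}\leq\epsilon^2s$, every record $(c,s)$ has two properties:
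\begin{enumerate}
\item[(a)] If it is listed, its value is between $\norm{y-x_c}$ and $\norm{y-x_c}+2\epsilon^2s$.
\item[(b)] If $\norm{y-x_c}\leq4s/\epsilon$, it is listed.
\end{enumerate}

\begin{lemma}\label{lmm:correct}
Let $x$ be the returned point and let $x^*$ be a nearest neighbor of $y$. Then $(1-41\epsilon)\norm{y-x}\leq\norm{y-x^*}$.
\end{lemma}
\begin{proof}
Let $R=\norm{y-x}$, and suppose $R>0$. By~(a) and the choice of $x$, every listed value is at least $R$. By covering, there are $u,v$ with $r_u,r_v>\epsilon R$ such that $\norm{x_u-x^*}\leq\epsilon R$ and $\norm{x_v-x}\leq\epsilon R$. If $u=v$, then $R\leq\norm{y-x^*}+2\epsilon R$ and we are done.

Suppose $u\neq v$. Both $x_u$ and $x_v$ are within $2R$ of $y$, so Lemma~\ref{lmm:records} gives a record $(u,s)$ with $\epsilon R/2<s\leq20R/\epsilon$. As $\norm{y-x_u}\leq2R\leq4s/\epsilon$, this record is listed by~(b). Its value is at least $R$, so by~(a),
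\[
R\leq\norm{y-x_u}+2\epsilon^2s\leq\norm{y-x^*}+\epsilon R+40\epsilon R.\qedhere
\]
\end{proof}

It remains to reduce the dimension, using the following form of the Johnson--Lindenstrauss lemma.

\begin{lemma}[\cite{KMN11}]\label{lmm:jl}
For $\epsilon,\eta\in(0,1/2)$ there is an explicit random $k\times d$ matrix $M$ with $k=O(\epsilon^{-2}\log(1/\eta))$, generated from a seed of $O(\log d+\log(1/\eta)\log(\log(1/\eta)/\epsilon))$ bits, such that each $w\in\R^d$ satisfies $\norm{Mw}=(1\pm\epsilon)\norm w$ with probability at least $1-\eta$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}.}
We may assume $\epsilon\leq1/100$. If $d\leq\epsilon^{-2}\log(n/\delta)$, use the sketch above with $k=d$. Otherwise Alice draws $M$ from Lemma~\ref{lmm:jl} with $\eta=\delta/(3n^2)$, so that $k=O(\epsilon^{-2}\log(n/\delta))$, and sends its seed. Since here $\log(n/\delta)<d\leq n$, the seed takes $O(\log(n/\delta)\log(n/\epsilon))$ bits, which is within the claimed bound. With probability at least $1-\delta$, $M$ preserves all distances in $X\cup Y\cup\{0\}$ up to $1\pm\epsilon$. The images under $2M$ then satisfy the assumptions of Section~\ref{sec:sketch}, and Alice and Bob run the protocol on them. (If Alice's images violate the assumptions, she sends an empty sketch.)

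In both cases~\eqref{eq:size} gives the claimed size. By Lemma~\ref{lmm:correct}, with probability at least $1-2\delta$ all answers are $(1+O(\epsilon))$-approximate nearest neighbors. Dividing $\epsilon$ and $\delta$ by constants completes the proof. \qed

\section{Removing the $\log(1/\epsilon)$ Factor}\label{sec:opt}

This section proves Theorem~\ref{thm:opt}, and is independent of the previous two. We let Alice and Bob share randomness, and remove this assumption at the end.

\paragraph{Binary codes}
Let $g$ be a standard Gaussian vector in $\R^d$, and let $\theta$ be independent and uniform in $[0,1)$. At each \emph{level} $\ell=0,\ldots,L$, where $L=\lceil\log(8\sqrt d\Phi)\rceil$, assign to $x\in\R^d$ the bit $\lfloor2^{-\ell}\ip gx+\theta\rfloor\bmod2$. The series in the next proof is from~\cite{Bou12}.

\begin{lemma}\label{lmm:code}
The level-$\ell$ bits of $x$ and $x'$ differ with probability $f(2^{-\ell}\norm{x-x'})$, where $f$ is an increasing function with $f(t)\leq t$. Moreover, $f(t)-f(t/(1+\epsilon))\geq\epsilon/64$ for $t\in[\frac14,\frac12]$.
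\end{lemma}
\begin{proof}
Given $g$, the bits differ with probability $\mathrm{dist}(z,2\Z)$, where $z=2^{-\ell}\ip g{x-x'}$. This $z$ is a centered Gaussian with standard deviation $t=2^{-\ell}\norm{x-x'}$, so $f(t)\leq\E|z|\leq t$. By the Fourier series of the triangle wave, with $j$ ranging over the odd positive integers,
\[
f(t)=\E\Big[\frac12-\frac4{\pi^2}\sum_j\frac{\cos(\pi jz)}{j^2}\Big]=\frac12-\frac4{\pi^2}\sum_j\frac{e^{-\pi^2j^2t^2/2}}{j^2}.
\]
Each $j$ contributes an increasing function of $t$. The contribution of $j=1$ has derivative $4te^{-\pi^2t^2/2}$, which exceeds $\frac18$ on $[\frac18,\frac12]$. For $t\in[\frac14,\frac12]$, the interval $[t/(1+\epsilon),t]$ lies in $[\frac18,\frac12]$ and has length at least $\epsilon/8$.
\end{proof}

Set $\alpha=\epsilon/128$ and $K=\lceil4\alpha^{-2}\ln(20n^3/\delta)\rceil$. We draw $K$ independent pairs $(g,\theta)$, and write $h_\ell(x)\in\{0,1\}^K$ for the resulting level-$\ell$ bits of $x$.

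\paragraph{Sketch}
Alice sends a minimum spanning tree $T$ of $X$ (as a tree on the labels). For each edge $e=xx'$, she sends the least $\ell(e)\geq0$ with $\norm{x-x'}\leq2^{\ell(e)}$. For each of the $K$ coordinates, she also sends the values of $h_\ell(x)-h_\ell(x')$ in that coordinate for $\ell=\ell(e),\ldots,L$. This is a sequence over $\{-1,0,1\}$, whose trailing zeros she replaces by one stop symbol.

By Lemma~\ref{lmm:code}, the entry at level $\ell(e)+i$ is nonzero with probability at most $2^{-i}$. The expected length of a sequence is therefore at most $1+\sum_{i\geq0}(i+1)2^{-i}=5$, and the expected size of the sketch is at most $S=O(n(K+\log n+\log L))$ bits.

\paragraph{Query algorithm.}
Call $x,x'\in X$ \emph{linked at level $\ell$} if every edge $e$ on their path in $T$ has $\ell(e)\leq\ell$. This holds whenever $\norm{x-x'}\leq2^\ell$, since a longer edge on the path could be exchanged for $xx'$. For a linked pair, Bob obtains $h_\ell(x)-h_\ell(x')$ exactly by summing along the path. Given a query $y$, he can thus compute
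\[
Z_\ell(x,x'):=\frac{\norm{h_\ell(y)-h_\ell(x)}_1-\norm{h_\ell(y)-h_\ell(x')}_1}K=\frac{\ip{\mathbf 1-2h_\ell(y)}{h_\ell(x)-h_\ell(x')}}K.
\]
We say that $x'$ \emph{beats} $x$ if $Z_\ell(x,x')>\alpha$ at some level where they are linked. Bob returns any point that is not beaten, or an arbitrary point if there is none.

\paragraph{Analysis.}
For each $y\in Y$ fix a nearest neighbor $x^*$. By Lemma~\ref{lmm:code},
\[
\mu_\ell(x):=\E Z_\ell(x,x^*)=f(2^{-\ell}\norm{y-x})-f(2^{-\ell}\norm{y-x^*})\geq0.
\]

\begin{lemma}\label{lmm:conc}
With probability at least $1-\delta/4$, we have $|Z_\ell(x,x^*)-\mu_\ell(x)|<\alpha$ for all $y\in Y$, all $x\in X$, and all levels $\ell$ at which $x$ and $x^*$ are linked.
\end{lemma}
\begin{proof}
Fix $y$ and $x$, and let $\ell_0$ be the lowest level at which $x$ and $x^*$ are linked. Then $\norm{x-x^*}\leq n2^{\ell_0}$. For $\ell=\ell_0+i$, the variable $Z_\ell(x,x^*)$ is an average of $K$ independent terms in $\{-1,0,1\}$, each nonzero with probability at most $n2^{-i}$. It deviates from its mean by $\alpha$ or more with probability at most $2e^{-K\alpha^2/2}$ by Hoeffding's inequality, and at most $n2^{-i}/(K\alpha^2)\leq n2^{-i}$ by Chebyshev's. The geometric mean of the two bounds, summed over $i\geq0$, is at most $5\sqrt n\,e^{-K\alpha^2/4}\leq\delta/(4n^2)$. There are at most $n^2$ pairs $(y,x)$.
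\end{proof}

\paragraph{Proof of Theorem~\ref{thm:opt}.}
Assume the event of Lemma~\ref{lmm:conc}. At linked levels $Z_\ell(x^*,x)=-Z_\ell(x,x^*)<\alpha$, so $x^*$ is not beaten. Now suppose $\norm{y-x}>(1+\epsilon)\norm{y-x^*}$. Then $1\leq\norm{y-x}\leq2\sqrt d\Phi$, so some level $\ell$ has $2^{-\ell}\norm{y-x}\in[\frac14,\frac12]$. Since $\norm{x-x^*}\leq2\norm{y-x}\leq2^\ell$, the two points are linked at this level, and $\mu_\ell(x)\geq2\alpha$ by Lemma~\ref{lmm:code}. Hence $x^*$ beats $x$. It follows that all of Bob's answers are correct.

We pass to private randomness and worst-case size by Newman's non-constructive argument~\cite{New91}. There are $N\leq(2\Phi+1)^{2dn}$ inputs $(X,Y)$. On each of them, an outcome of the shared randomness causes an error with probability at most $\delta/4$, and gives a sketch longer than $4S$ with probability at most $1/4$. Sample a list of $\lceil8\delta^{-2}\ln(4N)\rceil$ independent outcomes. By Hoeffding's inequality and a union bound, with positive probability the following holds on every input: at most a $\delta/2$ fraction of the list errs, and at most half of it gives a long sketch. Fix such a list. Alice picks uniformly among the entries for which her sketch has at most $4S$ bits, and appends the position of the entry, using $O(\log(n/\delta)+\log\log\Phi)$ bits. The error probability is at most $\delta$, and the size is as claimed. \qed

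\begin{thebibliography}{HNSVW25}

\bibitem[BK91]{BK91}
A.~Bookstein and S.~T. Klein, \emph{Compression of correlated bit-vectors}, Information Systems 16 (1991).

\bibitem[Bou12]{Bou12}
P.~T. Boufounos, \emph{Universal rate-efficient scalar quantization}, IEEE Transactions on Information Theory 58 (2012).

\bibitem[BR13]{BR13}
P.~T. Boufounos and S.~Rane, \emph{Efficient coding of signal distances using universal quantized embeddings}, Data Compression Conference, 2013.

\bibitem[DIIM04]{DIIM04}
M.~Datar, N.~Immorlica, P.~Indyk, and V.~S. Mirrokni, \emph{Locality-sensitive hashing scheme based on $p$-stable distributions}, SoCG, 2004.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez, \emph{Clustering to minimize the maximum intercluster distance}, Theoretical Computer Science 38 (1985).

\bibitem[Har01]{Har01}
S.~Har-Peled, \emph{A replacement for Voronoi diagrams of near linear size}, FOCS, 2001.

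\bibitem[HM06]{HM06}
S.~Har-Peled and M.~Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM Journal on Computing 35 (2006).

\bibitem[HNSVW25]{HNSVW25}
M.~G. Herold, D.~Nanongkai, J.~Spoerhase, N.~Varma, and Z.~Wu, \emph{Sublinear data structures for nearest neighbor in ultra high dimensions}, SoCG, 2025. arXiv:2503.03079.

\bibitem[IW17]{IW17}
P.~Indyk and T.~Wagner, \emph{Near-optimal (Euclidean) metric compression}, SODA, 2017. arXiv:1609.06295.

\bibitem[IW18]{IW18}
P.~Indyk and T.~Wagner, \emph{Approximate nearest neighbors in limited space}, COLT, 2018. arXiv:1807.00112.

\bibitem[IW22]{IW22}
P.~Indyk and T.~Wagner, \emph{Optimal (Euclidean) metric compression}, SIAM Journal on Computing 51 (2022). arXiv:2110.03152.

\bibitem[JL84]{JL84}
W.~B. Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemporary Mathematics 26 (1984).

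\bibitem[JW13]{JW13}
T.~S. Jayram and D.~P. Woodruff, \emph{Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error}, ACM Transactions on Algorithms 9 (2013).

\bibitem[KMN11]{KMN11}
D.~Kane, R.~Meka, and J.~Nelson, \emph{Almost optimal explicit Johnson--Lindenstrauss families}, RANDOM, 2011.

\bibitem[KOR00]{KOR00}
E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani, \emph{Efficient search for approximate nearest neighbor in high dimensional spaces}, SIAM Journal on Computing 30 (2000).

\bibitem[KR87]{KR87}
R.~M. Karp and M.~O. Rabin, \emph{Efficient randomized pattern-matching algorithms}, IBM Journal of Research and Development 31 (1987).

\bibitem[New91]{New91}
I.~Newman, \emph{Private vs.\ common random bits in communication complexity}, Information Processing Letters 39 (1991).

\bibitem[SSS06]{SSS06}
Y.~Sabharwal, N.~Sharma, and S.~Sen, \emph{Nearest neighbors search using point location in balls with applications to approximate Voronoi decompositions}, Journal of Computer and System Sciences 72 (2006).

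\bibitem[WD20]{WD20}
R.~Wang and D.~Deng, \emph{DeltaPQ: Lossless product quantization code compression for high dimensional similarity search}, PVLDB 13 (2020).

\end{thebibliography}

\appendix
\section{Lower Bound for Small Failure Probability}\label{sec:lb}

We adapt the construction of~\cite[Appendix~B]{IW18}, replacing the standard basis by exponentially many nearly orthogonal vectors. For distance estimation, the need for a factor $\epsilon^{-2}\log(1/\delta)$ was shown in~\cite{JW13}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $t$ be a large integer, and set $\kappa=t^2$, $m=t^8$ and $M=\kappa2^\kappa$. The parameters are
\[
n=2m,\qquad d=m+1,\qquad\Phi=10t^{13},\qquad\epsilon=\frac1{50t},\qquad\delta=\frac1{2mM}.
\]
There are $v_0,\ldots,v_M\in\{\pm1\}^m$ whose pairwise inner products are at most $m/(10\kappa)$ in absolute value. Indeed, for random vectors each of the $2^{O(t^2)}$ pairs fails with probability at most $2e^{-t^4/200}$. For a set $A\subset\{1,\ldots,M\}$ of size $\kappa$ and an index $a\in\{1,\ldots,M\}$, define
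\[
u_A=v_0+2\sum_{b\in A}v_b,\qquad w_a=t(v_a-v_0).
\]
Then $\norm{u_A}^2\leq(4\kappa+1)m+(2\kappa+1)^2m/(10\kappa)\leq9t^{10}$ and $\norm{w_a}\leq2t^5$. In the expansion of $\ip{u_A}{v_a-v_0}$, the cross terms contribute at most $(4\kappa+1)m/(10\kappa)\leq m/2$ in absolute value. Hence $\ip{u_A}{w_a}\geq t^9/2$ if $a\in A$, and $\ip{u_A}{w_a}\leq-t^9/2$ otherwise.

Given sets $A_1,\ldots,A_m$, let $X$ consist of the points $x_i^\pm=(\pm u_{A_i},\,10t^5i)$. Consider the query $(w_a,\,10t^5i)$. Its squared distances to $x_i^+$ and $x_i^-$ are at most $25t^{10}$ and differ by at least $2t^9$, so the larger is at least $1+4\epsilon>(1+\epsilon)^2$ times the smaller. All other points are at distance at least $10t^5$. The only valid answer is therefore $x_i^+$ if $a\in A_i$, and $x_i^-$ if $a\notin A_i$.

By a union bound, with probability at least $1/2$ a single sketch answers all $mM$ such queries correctly, and so reveals $A_1,\ldots,A_m$. For some fixing of the randomness, this happens for at least half of the $\binom M\kappa^m\geq2^{\kappa^2m}$ choices of the sets. These choices have distinct sketches, so one of the sketches has $\Omega(\kappa^2m)=\Omega(n^{3/2})$ bits.
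\end{proof}

\end{document}
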